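\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ui}{[0,1]}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcu}{\mathcal{U}}
\newcommand{\mcv}{\mathcal{V}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ls}{Ls}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\med}{med}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Pointwise smooth dendroids are contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dendroid is ``pointwise smooth'' if for every point $x$ there is a point $p$ such that the arc from $p$ to $y$ varies continuously at $y=x$. In 1981, Czuba proved that hereditarily contractible dendroids are pointwise smooth and asked whether the converse holds. We show that it does, and so obtain an intrinsic characterization of the continua all of whose subcontinua are contractible. We also prove that the hyperspace of subcontinua of $X$ admits a continuous selection whenever $X$ is hereditarily contractible or $X$ is a contractible fan.
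\end{abstract}

\maketitle

\section{Introduction}

Dendroids, i.e. arcwise connected and hereditarily unicoherent continua, are the setting for two classical problems about curves. Every contractible one-dimensional continuum is a dendroid. So is every continuum $X$ that is \textit{selectible}, meaning that its hyperspace of subcontinua $C(X)$ admits a continuous map $s:C(X)\to X$ with $s(A)\in A$ for all $A$ \cite{NadlerWard}. The homotopy groups of a dendroid vanish and therefore detect neither property, and many geometric conditions have been found that imply or obstruct them, e.g. \cite{CE,CG,Czuba,Mack78,OverN,OverFans,Ward}. The surveys \cite{Char91,Char03,MM} collect these results and the questions they leave open.

In this paper, we determine which continua are hereditarily contractible, and we construct selections in two cases where their existence was unresolved.

We first describe the difficulty in contracting a dendroid $X$. Any two points $x,y\in X$ are joined by a unique arc $[x,y]$. A contraction assigns to each $x$, continuously, a path from $x$ to a basepoint $o$, and the obvious candidate is the arc $[x,o]$. However, the arcs starting at points near $x$ may make a long detour that $[x,o]$ does not make. The path assigned to $x$ must then make the detour too, so one replaces $[x,o]$ by a concatenation of two arcs $[x,p]$ and $[p,o]$. Call $p$ an \textit{initial point for} $x$ if $x_n\to x$ implies $[p,x_n]\to[p,x]$ in the Hausdorff metric. A dendroid $X$ is
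\begin{enumerate}
\item \textit{smooth} if a single point is initial for every $x\in X$,
\item \textit{hereditarily contractible} if every subcontinuum of $X$ is contractible,
\item \textit{pointwise smooth} if every $x\in X$ has an initial point.
\end{enumerate}
We have (1) $\Rightarrow$ (2), and the converse holds for fans but not in general \cite{CE,CG}. The problem of describing (2) intrinsically dates to the 1970s \cite{Char77,CG}. Czuba introduced (3) for this purpose, proved (2) $\Rightarrow$ (3), and asked whether (3) $\Rightarrow$ (2) \cite{Czuba}; see also \cite[Section 4]{Char03} and \cite{MM}. Our main result answers this question. For a point $x$ of a continuum $X$, let $K(x)$ be the intersection of all subcontinua of $X$ that contain $x$ in their interior.

\begin{theorem}\label{mainthm}
For any continuum $X$, the following are equivalent:
\begin{enumerate}
\item every subcontinuum of $X$ is contractible,
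\item $X$ is a pointwise smooth dendroid,
\item $X$ is a dendroid and, for every $x\in X$, the set $K(x)$ is either $\{x\}$ or an arc having $x$ as an endpoint.
\end{enumerate}
\end{theorem}

The new implication is (2) $\Rightarrow$ (1). One cannot prove it by sliding every point to an initial point, because there may be no continuous choice of initial points (Example \ref{nochoice}). We instead make continuous choices $q_k(x)$ of points that are initial up to an error $2^{-k}$, and we concatenate the arcs joining $x,q_k(x),q_{k-1}(x),\dots,q_0(x)=o$. Combining the first two factors of the $(k+1)$-st concatenation gives the $k$-th, and we arrange that this cancels only a short arc. None of these concatenations needs to depend continuously on $x$, but their limit does.

The same approximation scheme produces selections. Smooth dendroids are selectible \cite{Ward}, whereas Ma\'ckowiak constructed a contractible dendroid that is not \cite{Mack85}. His example left open whether hereditary contractibility suffices, and whether contractibility suffices for fans; see \cite{CCM} and \cite[Section 5]{Char03}. The closest earlier result on fans that we know of is Lee's theorem \cite{Lee88} that contractible fans have the bend intersection property, which is necessary for selectibility.

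\begin{theorem}\label{selthm}
Every hereditarily contractible continuum is selectible.
\end{theorem}

A contractible fan need not be pointwise smooth, so fans require a separate argument. The relevant obstruction is Oversteegen's ``type N'' condition, recalled in Definition \ref{bentdef}. Let $\mca(X)\subseteq C(X)$ be the subspace consisting of all arcs and singletons.

\begin{theorem}\label{fanthm}
Let $X$ be a dendroid.
\begin{enumerate}
\item There is a continuous map $s:\mca(X)\to X$ with $s(A)\in A$ for all $A$ if and only if $X$ is not of type N.
\item If $X$ is a fan that is locally connected at its vertex, then $X$ is selectible if and only if $X$ is not of type N.
\end{enumerate}
\end{theorem}

Oversteegen proved that no continuum of type N is contractible \cite{OverN} and that every contractible fan is locally connected at its vertex \cite{OverLC}. Theorem \ref{fanthm} therefore has the following consequence.

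\begin{corollary}\label{fancor}
Every contractible fan is selectible.
\end{corollary}

By Ma\'ckowiak's example, one can neither delete ``hereditarily'' from Theorem \ref{selthm} nor replace ``fan'' by ``dendroid'' in Corollary \ref{fancor}. We do not characterize all contractible dendroids or all selectible dendroids.

Section \ref{ksection} fixes notation and expresses pointwise smoothness in terms of the sets $K(x)$. Section \ref{bentsection} shows that, unless $X$ is of type N, arcs that converge as sets and at their endpoints also converge as curves. Section \ref{technicalsection} contains the approximation scheme and the estimates needed to apply it, together with a construction by medians of measures that handles arcs and fans. The three theorems are proved in Section \ref{finalsection}.

\section{The sets $K(x)$}\label{ksection}

A \textit{continuum} is a non-empty compact connected metric space; \cite{Nadler} is our general reference. Unless stated otherwise, $X$ is a dendroid with a metric $d$ for which $\diam X<1$, and $C(X)$ carries the Hausdorff metric. We set $[x,x]=\{x\}$ and $(x,y)=[x,y]\backslash\{x,y\}$, and we order $[x,y]$ from $x$ to $y$. A set is \textit{convex} if it contains $[x,y]$ whenever it contains $x$ and $y$. Every subcontinuum of $X$ is convex and is itself a dendroid. A \textit{fan} is a dendroid with exactly one ramification point, its \textit{vertex}. It is a union of arcs that pairwise meet only at the vertex, so every subcontinuum missing the vertex is an arc or a singleton.

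For all $x,y,z$, we have $[x,z]\subseteq[x,y]\cup[y,z]$, and these three arcs have a single common point, the \textit{center} of $x,y,z$. For $A\in C(X)$ and $q\in X$, let $r_A(q)$ be the first point of $A$ on an arc from $q$ to $A$. Thus $r_A(q)\in[q,a]$ for every $a\in A$, and $r_{[x,y]}(z)$ is the center of $x,y,z$. We also use the metric
\[\rho(x,y)=\diam[x,y]\geq d(x,y).\]
The metrics $\rho$ and $d$ induce the same topology on any finite tree in $X$, in particular on any arc. The $\rho$-distance from $q$ to $A\in C(X)$ is $\rho(q,A)=\rho(q,r_A(q))$. Convergence refers to $d$ unless $\rho$ is mentioned.

\begin{lemma}\label{treelemma}
Let $A\in C(X)$, $q,q',x,z\in X$, and $\epsilon>0$.
\begin{enumerate}
\item If $[q,q']$ misses $A$, then $r_A$ is constant on $[q,q']$. Otherwise, $[q,q']\cap A=[r_A(q),r_A(q')]$ and $r_A$ restricts to the monotone retraction of $[q,q']$ onto this set. In both cases, $r_A([q,q'])=[r_A(q),r_A(q')]$ and $\rho(r_A(q),r_A(q'))\leq\rho(q,q')$.
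\item The sets $\{p\mid \rho(p,A)<\epsilon\}$ and $\{p\mid\rho(z,r_A(p))<\epsilon\}$ are convex.
\item $|\rho(z,[x,q])-\rho(z,[x,q'])|\leq\rho(q,q')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from the uniqueness of arcs and the convexity of $A$. The first set in (2) contains $A$, and it contains $[p,r_A(p)]$ whenever it contains $p$. Hence it is arcwise connected, and so convex. The second set is the preimage under $r_A$ of a set of the first kind, and is convex by (1). For (3), a point of $[x,q]$ either lies in $[x,q']$ or lies in $[q,q']$, in which case it is within $\rho$-distance $\rho(q,q')$ of $q'$.
\end{proof}

For subsets $A_n\subseteq X$, let $\Ls A_n$ be the set of all limits of subsequences of sequences $z_n\in A_n$. The next lemma will be used repeatedly, often without reference.

\begin{lemma}\label{liminflemma}
If $x_n\to x$ and $y_n\to y$, then every $z\in[x,y]$ is the limit of a sequence $z_n\in[x_n,y_n]$. Consequently, $[x_n,y_n]\to[x,y]$ if and only if $\Ls[x_n,y_n]\subseteq[x,y]$.
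\end{lemma}

\begin{proof}
The space $C(X)$ is compact, and the limit of any convergent subsequence of $\{[x_n,y_n]\}$ is a convex set containing $x$ and $y$.
\end{proof}

The sets $K(x)$ go back to Jones \cite{Jones}. In a dendroid, they record the detours made by arcs whose endpoints are both close to $x$.

\begin{lemma}\label{klemma}
Let $x,z\in X$.
\begin{enumerate}
\item $K(x)$ is a continuum containing $x$. Moreover, $z\in K(x)$ if and only if $z\in\Ls[u_n,w_n]$ for some sequences $u_n\to x$ and $w_n\to x$.
\item If $x_n\to x$, then $\Ls K(x_n)\subseteq K(x)$.
\item If $z\in K(x)$ and $c\in[x,z]$, then $z\in K(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_k$ be the closure of the union of all arcs $[u,w]$ with $d(u,x)<1/k$ and $d(w,x)<1/k$. The sets $H_k$ form a decreasing sequence of continua containing $x$ in their interiors, and every continuum containing $x$ in its interior contains some $H_k$. Thus $K(x)=\bigcap_kH_k$, which gives (1). If $x_n\to x$ and $k$ is fixed, then $K(x_n)\subseteq H_k$ for large $n$, which gives (2).

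For (3), take $u_n,w_n\to x$ and $z_n\in[u_n,w_n]$ with $z_n\to z$. By Lemma \ref{liminflemma}, there are $c_n\in[u_n,z_n]$ and $c_n'\in[z_n,w_n]$ converging to $c$. Since $z_n\in[c_n,c_n']$, we have $z\in K(c)$.
\end{proof}

\begin{proposition}\label{initialprop}
A point $p$ is initial for $x$ if and only if $K(x)\subseteq[x,p]$. Hence $X$ is pointwise smooth if and only if every $K(x)$ has the form $[x,e(x)]$. Every subcontinuum of a pointwise smooth dendroid is pointwise smooth.
\end{proposition}

\begin{proof}
If $p$ is initial for $x$ and $u_n,w_n\to x$, then $[u_n,w_n]\subseteq[p,u_n]\cup[p,w_n]$ gives $\Ls[u_n,w_n]\subseteq[p,x]$. Conversely, if $K(x)\subseteq[x,p]$ and $x_n\to x$, then $[p,x_n]\subseteq[p,x]\cup[x,x_n]$ gives $\Ls[p,x_n]\subseteq[p,x]\cup K(x)=[p,x]$. The second statement follows because $K(x)$ is a continuum containing $x$. For the third, Lemma \ref{klemma}(1) shows that $K(x)$, computed in a subcontinuum of $X$, is a continuum that contains $x$ and lies in $[x,e(x)]$.
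\end{proof}

When $X$ is pointwise smooth, we keep the notation $K(x)=[x,e(x)]$. Note that $e(x)$ is an initial point for $x$. The following lemma says that no detour runs backward along $K(x)$.

\begin{lemma}\label{forwardlemma}
Suppose $X$ is pointwise smooth. If $a,b\in K(x)$ and $b\in K(a)$, then $a\in[x,b]$. In particular, if $z\in K(x)$ and $x\in K(z)$, then $z=x$.
\end{lemma}

\begin{proof}
If $a\notin[x,b]$, then $b$ strictly precedes $a$ on $[x,e(x)]$. Choose $c\in(b,a)$. Lemma \ref{klemma}(3) gives $b\in K(c)$ and $e(x)\in K(c)$. Since $c\in(b,e(x))$, the point $c$ is not an endpoint of the arc $K(c)$, a contradiction. For the last statement, take $a=z$ and $b=x$.
\end{proof}

\begin{example}\label{nochoice}
Let $H$ be the harmonic fan, i.e. the cone over a convergent sequence together with its limit. Denote its vertex by $v$ and its legs by $[v,x_n]\to[v,x]$. Form $X$ by attaching pairwise disjoint copies $H_n$ of $H$, with diameters tending to $0$, so that the free endpoint of the limit leg of $H_n$ is identified with $x_n$. If $y$ lies on the limit leg of one of these fans, then $K(y)$ joins $y$ to the vertex of that fan. For all other $y$, we have $K(y)=\{y\}$. Thus $X$ is pointwise smooth. Every initial point for $x_n$ lies in $H_n$, so any sequence of such points converges to $x$. But $x$ is not initial for itself, since $K(x)=[x,v]$. Hence initial points cannot be chosen continuously.
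\end{example}

\section{Bent arcs}\label{bentsection}

\begin{definition}\label{bentdef}
An arc $[a,b]$, $a\neq b$, is \textit{bent at} $b$ if there are sequences $u_n\to a$ and $w_n\to a$ such that $[u_n,w_n]\to[a,b]$. The dendroid $X$ is \textit{of type N} if some arc in $X$ is bent at both of its endpoints.
\end{definition}

This is the definition of \cite{OverN}, specialized to dendroids.

\begin{remark}\label{bentremark}
If $[a,b]$ is bent at $b$, we may choose $z_n\in[u_n,w_n]$ converging to $b$. Both halves $[u_n,z_n]$ and $[z_n,w_n]$ then converge to $[a,b]$. We also have $b\in K(a)$. By Lemma \ref{forwardlemma}, a pointwise smooth dendroid is therefore not of type N.
\end{remark}

\begin{lemma}\label{orderlemma}
Suppose $X$ is not of type N, $x_n\to x$, $y_n\to y$, and $[x_n,y_n]\to[x,y]$. Let $u_n,w_n\in[x_n,y_n]$ converge to $u,w$ respectively.
\begin{enumerate}
\item If $u_n\in[x_n,w_n]$ for all $n$, then $u\in[x,w]$.
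\item $[u_n,w_n]\to[u,w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $x\neq y$. By the Tietze Extension Theorem, there is a map $h:X\to\ui$ that is a homeomorphism on $[x,y]$, with $h(x)=0$ and $h(y)=1$. Suppose (1) fails, so that $h(u)>h(w)$. Replace $u_n,w_n$ by a pair that maximizes $h(u_n)-h(w_n)$ subject to $u_n\leq w_n$ in $[x_n,y_n]$. After passing to a subsequence, the new points converge to points of $[x,y]$, again called $u,w$, with $h(u)>h(w)$. By maximality,
\[h\leq h(u_n)\text{ on }[x_n,w_n]\qquad\text{and}\qquad h\geq h(w_n)\text{ on }[u_n,y_n].\]
Let $t_n=\max\{h(x_n),h(w_n)\}$, so that $t_n\to h(w)$, and let $w_n'$ be the last point of $[x_n,u_n]$ at which $h\leq t_n$. For large $n$, we have $h(w_n')=t_n$, and $h(w_n)\leq h\leq h(u_n)$ on $[w_n',w_n]$. Since $\Ls[w_n',w_n]$ lies in $[x,y]$, where $h$ is injective, it follows that $w_n'\to w$ and $\Ls[w_n',w_n]\subseteq[w,u]$. As $u_n\in[w_n',w_n]$, these arcs converge to $[w,u]$. Thus $[w,u]$ is bent at $u$. The symmetric argument, using the first point of $[w_n,y_n]$ at which $h\geq\min\{h(y_n),h(u_n)\}$, shows that $[w,u]$ is bent at $w$. This contradicts the hypothesis on $X$.

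For (2), let $z\in\Ls[u_n,w_n]$. Pass to a subsequence along which $z_n\in[u_n,w_n]$ converges to $z$ and $u_n,w_n$ occur in a fixed order. Two applications of (1) give $z\in[u,w]$.
\end{proof}

The \textit{Fr\'echet distance} between paths $\alpha,\beta:\ui\to X$ is
\[d_F(\alpha,\beta)=\inf_{\phi}\max_{t}d(\alpha(t),\beta(\phi(t))),\]
where $\phi$ ranges over the increasing homeomorphisms of $\ui$. This is a pseudometric. A path is at distance $0$ from its composition with any non-decreasing surjection of $\ui$, and concatenation satisfies $d_F(\alpha\cdot\beta,\alpha'\cdot\beta')\leq\max\{d_F(\alpha,\alpha'),d_F(\beta,\beta')\}$. Let $\sigma(x,y)$ denote an injective path from $x$ to $y$, or the constant path if $x=y$.

\begin{lemma}\label{frechetlemma}
Let $x,y,z,x',y'\in X$.
\begin{enumerate}
\item $d_F(\sigma(x,z)\cdot\sigma(z,y),\sigma(x,y))\leq\rho(z,[x,y])$.
\item $d_F(\sigma(x,y),\sigma(x',y'))\leq\rho(x,x')+\rho(y,y')$.
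\item Under the hypotheses of Lemma \ref{orderlemma}, $d_F(\sigma(x_n,y_n),\sigma(x,y))\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $m$ be the center of $x,y,z$, and let the second path pause at $m$ while the first travels from $m$ to $z$ and back. For (2), the paths $\sigma(x,y)$ and $\sigma(x,y')$ follow the same arc up to the center of $x,y,y'$ and afterward stay in $[y,y']$. Their distance is thus at most $\rho(y,y')$. The other endpoint is treated in the same way.

Statement (3) is clear if $x=y$. Otherwise, subdivide $[x,y]$ by points $x=c_0<c_1<\dots<c_k=y$ into arcs of diameter less than $\epsilon$. Choose $c_{i,n}\in[x_n,y_n]$ converging to $c_i$, with $c_{0,n}=x_n$ and $c_{k,n}=y_n$. By Lemma \ref{orderlemma}, these points occur in increasing order for large $n$, and $[c_{i-1,n},c_{i,n}]\to[c_{i-1},c_i]$ for each $i$. Matching corresponding subarcs shows that the Fr\'echet distance is eventually less than $\epsilon$.
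\end{proof}

To turn Fr\'echet convergence into uniform convergence, we use a parameterization due to Morse \cite{Morse}. We include the short proof.

\begin{lemma}[Morse]\label{morselemma}
One can assign to every path $\alpha$ in $X$ a path $\alpha^{\ast}$ with the same initial and terminal points so that $d_F(\alpha_n,\alpha)\to0$ implies $\alpha_n^{\ast}\to\alpha^{\ast}$ uniformly.
\end{lemma}

\begin{proof}
For $k\geq1$ and $s\in\ui$, let $m_k(\alpha,s)$ be the maximum of $\min_i d(\alpha(t_{i-1}),\alpha(t_i))$ over all $0\leq t_0\leq\dots\leq t_k\leq s$, and put $\ell(\alpha,s)=\sum_k2^{-k}m_k(\alpha,s)$. The function $\ell$ is jointly continuous for the uniform topology on paths, is non-decreasing in $s$, and vanishes at $s=0$.

Suppose $\alpha([s,s'])$ has diameter $2\eta>0$. We claim that $\ell(\alpha,s)<\ell(\alpha,s')$. This is clear if $\alpha$ is constant on $[0,s]$. Otherwise, the numbers $m_k(\alpha,s)$ are positive and tend to $0$, so $m_{k+1}(\alpha,s)<m_k(\alpha,s)<\eta$ for some $k$. Appending a suitable time in $[s,s']$ to an optimal sequence gives $m_{k+1}(\alpha,s')\geq m_k(\alpha,s)>m_{k+1}(\alpha,s)$, which proves the claim.

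We may therefore define $\alpha^{\ast}(t)=\alpha(s)$, where $s$ is any solution of $\ell(\alpha,s)=t\,\ell(\alpha,1)$. This path does not change when $\alpha$ is reparameterized, so in proving convergence we may assume $\alpha_n\to\alpha$ uniformly. Let $t_n\to t$, and let $s_n$ solve $\ell(\alpha_n,s_n)=t_n\ell(\alpha_n,1)$. Every cluster point $s$ of $\{s_n\}$ solves $\ell(\alpha,s)=t\,\ell(\alpha,1)$. Hence $\alpha_n^{\ast}(t_n)\to\alpha^{\ast}(t)$, as required.
\end{proof}

\section{Approximations to continuous choices}\label{technicalsection}

We now assemble the tools for choosing paths and points continuously. The first three subsections are used for Theorems \ref{mainthm} and \ref{selthm}, and the last two for Theorem \ref{fanthm}.

\subsection{Successive corrections}

The first lemma is a standard nerve argument. The second follows the pattern of the proof of Michael's Selection Theorem \cite{Michael}, except that the maps it produces are not required to converge.

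\begin{lemma}\label{gluinglemma}
Let $Z$ be a compact metric space and let $\Phi(z)\subseteq X$ be convex for each $z\in Z$. If every point of $Z$ has a neighborhood $U$ with $\bigcap_{z\in U}\Phi(z)\neq\emptyset$, then there is a continuous map $q:Z\to(X,\rho)$ with $q(z)\in\Phi(z)$ for all $z$.
\end{lemma}

\begin{proof}
Choose an open cover $U_1,\dots,U_N$ of $Z$ and points $p_i\in\bigcap_{z\in U_i}\Phi(z)$. For non-empty $F\subseteq\{1,\dots,N\}$, the set $T_F=\bigcup_{i,j\in F}[p_i,p_j]$ is a finite tree or a point, hence an absolute retract. By induction on skeleta, there is a map $f$ from the simplex with vertices $1,\dots,N$ to $T_{\{1,\dots,N\}}$ that sends the face spanned by $F$ into $T_F$. Let $q$ be the composition of $f$ with a partition of unity subordinate to the cover. Then $q(z)\in T_F\subseteq\Phi(z)$ for $F=\{i\mid z\in U_i\}$. Since $q$ takes values in a finite tree, it is continuous with respect to $\rho$.
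\end{proof}

In the next lemma, $\theta(z,q)$ is the error in using the point $q$ at the parameter $z$, and $\delta(z,q,p)$ is the cost of replacing $q$ by $p$. Neither function is assumed to be continuous in $z$.

\begin{lemma}\label{iterationlemma}
Let $Z$ be a compact metric space and let $\theta:Z\times X\to[0,1)$ and $\delta:Z\times X\times X\to[0,\infty)$ satisfy the following.
\begin{enumerate}
\item The sets $\{p\mid\theta(z,p)<\epsilon\}$ and $\{p\mid\delta(z,q,p)<\epsilon\}$ are convex for all $z,q,\epsilon$.
\item $|\delta(z,q,p)-\delta(z,q',p)|\leq\rho(q,q')$ for all $z,q,q',p$.
\item For all $z$ and $q$, there is a point $p$ such that, whenever $z_n\to z$,
\[\theta(z_n,p)\to0\qquad\text{and}\qquad\limsup_n\delta(z_n,q,p)\leq\theta(z,q).\]
\end{enumerate}
Then there are continuous maps $q_k:Z\to(X,\rho)$, $k\geq0$, with $q_0$ constant, such that for all $z$ and $k$,
\[\theta(z,q_k(z))<2^{-k}\qquad\text{and}\qquad\delta(z,q_k(z),q_{k+1}(z))<2^{-k}.\]
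\end{lemma}

\begin{proof}
Let $q_0$ be any constant map. Given $q_k$, the sets
\[\Phi(z)=\{p\mid\theta(z,p)<2^{-k-1}\text{ and }\delta(z,q_k(z),p)<2^{-k}\}\]
are convex by (1). Fix $z$ and apply (3) with $q=q_k(z)$ to obtain $p$. If $z_n\to z$, then $\theta(z_n,p)\to0$. By (2) and the continuity of $q_k$, we also have
\[\limsup_n\delta(z_n,q_k(z_n),p)\leq\theta(z,q_k(z))<2^{-k}.\]
Thus $p\in\Phi(z')$ for all $z'$ in a neighborhood of $z$, and Lemma \ref{gluinglemma} provides $q_{k+1}$.
\end{proof}

\subsection{Correction of arcs}

The quantity $\rho(e(x),[x,q])$ is the diameter of the part of $K(x)$ that protrudes from $[x,q]$. It vanishes exactly when $q$ is initial for $x$.

\begin{lemma}\label{arccorrection}
Suppose $X$ is pointwise smooth, $x_n\to x$, $e=e(x)$, and $q\in X$. Then
\begin{enumerate}
\item $\rho(e(x_n),[x_n,e])\to0$,
\item $\limsup_n\rho(e,[x_n,q])\leq\rho(e,[x,q])$,
\item $\limsup_nd_F(\sigma(x_n,q),\sigma(x,q))\leq2\rho(e,[x,q])$.
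\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m_n$ be the center of $x_n,e(x_n),e$. We must show that $\diam[m_n,e(x_n)]\to0$. If not, then along a subsequence we have $m_n\to a$ and points $z_n\in[m_n,e(x_n)]$ converging to some $b\neq a$. Since $m_n,z_n\in K(x_n)$, Lemma \ref{klemma}(2) gives $a,b\in K(x)$. Since $m_n\in[x_n,z_n]$, Lemma \ref{klemma}(3) gives $z_n\in K(m_n)$, and hence $b\in K(a)$. By Lemma \ref{forwardlemma}, $b\in[a,e]$, so there are points $b_n\in[m_n,e]$ converging to $b$. Now $m_n\in[z_n,b_n]$, and both $z_n$ and $b_n$ converge to $b$. Thus $a\in K(b)$. Together with $b\in K(a)$, this forces $a=b$ by Lemma \ref{forwardlemma}, a contradiction.

(2) Let $c_n$ be the center of $x_n,e,q$ and let $c$ be the center of $x,e,q$. Then $\rho(e,[x_n,q])=\rho(e,c_n)$ and $\rho(e,[x,q])=\rho(e,c)$. As $e$ is initial for $x$, every cluster point of $\{c_n\}$ lies in $[x,e]\cap[e,q]=[e,c]$. All of the points $c_n$ lie on the fixed arc $[e,q]$, where $\rho$ is continuous. Hence $\limsup_n\rho(e,c_n)\leq\rho(e,c)$.

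(3) Compare $\sigma(x_n,q)$ with $\sigma(x_n,e)\cdot\sigma(e,q)$, and $\sigma(x,q)$ with $\sigma(x,e)\cdot\sigma(e,q)$. Lemma \ref{frechetlemma}(1) gives
\[d_F(\sigma(x_n,q),\sigma(x,q))\leq\rho(e,[x_n,q])+d_F(\sigma(x_n,e),\sigma(x,e))+\rho(e,[x,q]).\]
Since $[x_n,e]\to[x,e]$ and $X$ is not of type N, the middle term tends to $0$ by Lemma \ref{frechetlemma}(3). Now apply (2).
\end{proof}

\subsection{Correction of first points}

For fixed $q$, the function $A\mapsto r_A(q)$ selects a point of each subcontinuum, but it is usually discontinuous. Let $D(A,q)$ be the set of all limits of convergent sequences $r_{A_n}(q)$, where $A_n\to A$ in $C(X)$. Equivalently, $D(A,q)$ is the intersection of the closures of the sets $\{r_B(q)\mid B\in\mcv\}$ over all neighborhoods $\mcv$ of $A$. It is a closed subset of $A$ containing $r_A(q)$. Define
\[\omega(A,q)=\sup\{\rho(r_A(q),b)\mid b\in D(A,q)\}.\]

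\begin{lemma}\label{omegalemma}
Let $A\in C(X)$ and $q,q_1,q_2\in X$.
\begin{enumerate}
\item $D(A,q)\subseteq K(r_A(q))$.
\item If $q\in[q_1,q_2]$, then $\omega(A,q)\leq\max\{\omega(A,q_1),\omega(A,q_2)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=r_A(q)$, and suppose $A_n\to A$ and $r_{A_n}(q)\to b$.

(1) Choose $u_n\in A_n$ converging to $a$. Since $a\in[q,b]$, there are also $w_n\in[q,r_{A_n}(q)]$ converging to $a$. As $r_{A_n}(q)\in[u_n,w_n]$, we have $b\in K(a)$.

(2) Let $J=[q_1,q_2]$ and $a_i=r_A(q_i)$. Passing to a subsequence, we may assume that $r_{A_n}(q_i)\to b_i$ for $i=1,2$, and that either all or none of the sets $A_n$ meet $J$. It suffices to show that $a=b$ or that $[a,b]\subseteq[a_i,b_i]$ for some $i$. We use Lemma \ref{treelemma}(1) in both cases.

If no $A_n$ meets $J$, then $b=b_1=b_2$, and the claim follows from $a\in[a_1,a_2]\subseteq[a_1,b]\cup[a_2,b]$. If every $A_n$ meets $J$, then so does $A$, and $a_1\leq b_1\leq b_2\leq a_2$ in $J$. The points $a$ and $b$ are the images of $q$ under the monotone retractions of $J$ onto $[a_1,a_2]$ and $[b_1,b_2]$ respectively. If $b_1\leq q\leq b_2$, then $a=b$. If $q<b_1$, then $b=b_1$ and $a\in[a_1,b_1]$. The case $q>b_2$ is symmetric.
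\end{proof}

\begin{lemma}\label{pointcorrection}
Suppose $X$ is pointwise smooth. For all $A\in C(X)$ and $q\in X$, there is a point $p$ such that, whenever $A_n\to A$,
\[\omega(A_n,p)\to0\qquad\text{and}\qquad\limsup_n\rho(r_{A_n}(q),r_{A_n}(p))\leq\omega(A,q).\]
\end{lemma}

\begin{proof}
Let $a=r_A(q)$. By Lemma \ref{omegalemma}(1), the closed set $D(A,q)$ lies in $K(a)=[a,e(a)]$. Let $p$ be its last point. Then $p\in A$, $D(A,q)\subseteq[a,p]$, and $\omega(A,q)=\rho(a,p)$. By Lemma \ref{treelemma}(1), for every $B\in C(X)$,
\begin{equation}\label{dichotomy}
r_B(q)=r_B(p)\qquad\text{or}\qquad r_B(q),r_B(p)\in[q,p].
\end{equation}

We first show that $D(A,p)=\{p\}$. Let $b\in D(A,p)$. By \eqref{dichotomy}, either $b\in D(A,q)$ or $b\in[q,p]\cap A$. In both cases $b\in[a,p]\subseteq K(a)$. We also have $b\in K(p)$ by Lemma \ref{omegalemma}(1). Lemma \ref{forwardlemma} now gives $p\in[a,b]$, so $b=p$. Thus $B\mapsto r_B(p)$ is continuous at $A$.

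Let $A_n\to A$ and $p_n=r_{A_n}(p)$. Let $p_n'$ be the last point of $D(A_n,p)$ on $K(p_n)$, so that $\omega(A_n,p)=\rho(p_n,p_n')$. By the continuity just established, $p_n\to p$ and $p_n'\to p$. Suppose points $z_n\in[p_n,p_n']$ converge to $z$ along a subsequence. Then $z\in K(p)$. Also $p_n'\in K(z_n)$ by Lemma \ref{klemma}(3), so $p\in K(z)$. Lemma \ref{forwardlemma} gives $z=p$. This proves $\omega(A_n,p)\to0$.

Finally, whenever $r_{A_n}(q)$ and $r_{A_n}(p)$ are distinct, they lie on the fixed arc $[q,p]$ by \eqref{dichotomy}. All cluster points of these two sequences lie in $[a,p]$. Therefore $\limsup_n\rho(r_{A_n}(q),r_{A_n}(p))\leq\rho(a,p)=\omega(A,q)$.
\end{proof}

\subsection{Separation of strands}\label{strandsubsection}

In this subsection and the next, we assume only that $X$ is not of type N, and we write $\mca=\mca(X)$. For $A\in\mca$, define
\[S(A)=\begin{cases}\{b\} & \text{if $A$ is an arc bent at its endpoint $b$,}\\ A & \text{otherwise.}\end{cases}\]
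This is unambiguous because no arc is bent at both endpoints. Part (1) of the next lemma is closely related to Lee's study of the bend sets of arcs \cite{Lee91}.

\begin{lemma}\label{halveslemma}
Let $A=[a,b]$, $a\neq b$.
\begin{enumerate}
\item If $z_n\in[u_n,w_n]$, $z_n\to z$, and both $[u_n,z_n]$ and $[z_n,w_n]$ converge to $A$, then $z$ is an endpoint of $A$ and $A$ is bent at $z$.
\item If $B_n\to A$ and each $B_n$ is an arc bent at $z_n$, then $A$ is bent at an endpoint $z$ and $z_n\to z$.
\item If $A$ is not bent, there are neighborhoods $\mcv$ of $A$ in $\mca$, $U$ of $a$, and $V$ of $b$ such that no $B\in\mcv$ contains two arcs from $U$ to $V$ with disjoint interiors.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $a_n,b_n\in[u_n,z_n]$ and $a_n',b_n'\in[z_n,w_n]$ with $a_n,a_n'\to a$ and $b_n,b_n'\to b$. After passing to a subsequence and possibly exchanging $a$ and $b$, we have $a_n\in[z_n,b_n]$. The arcs $[a_n',b_n]$ converge to $A$ and pass through $z_n$ and $a_n$ in that order, so $z=a$ by Lemma \ref{orderlemma}(1). The arcs $[b_n,b_n']$ contain $a_n$ and thus converge to $A$. Hence $A$ is bent at $a$.

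(2) By Remark \ref{bentremark}, there is an arc divided at a point within $1/n$ of $z_n$ into two halves, each within Hausdorff distance $1/n$ of $B_n$. By (1), $A$ is bent at every cluster point of $\{z_n\}$, and $A$ is bent at no more than one point.

(3) Otherwise, there are arcs $B_n\to A$, each containing two subarcs with disjoint interiors whose endpoints tend to $a$ and $b$. Divide $B_n$ at a point between these subarcs. Both halves converge to $A$, so (1), applied to a subsequence, shows that $A$ is bent.
\end{proof}

An arc close to $A$ may traverse $A$ and then come part of the way back. Its returning strand is close to $A$ but cannot be used for a selection. We distinguish such strands from the main one by adding countably many coordinates.

Fix a countable set $\mch$ of continuous functions $X\to\bbr$ that is dense in the uniform norm. For $h\in\mch$, an \textit{$h$-crossing} of $B\in\mca$ is a subarc of $B$ with $h=-1$ at one endpoint, $h=1$ at the other, and $|h|<1$ in between. Distinct $h$-crossings of $B$ have disjoint interiors, and every arc on which $h$ takes both values $\pm1$ contains one. Let $\mcu_h$ be the interior in $\mca$ of the set
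\[\{B\in\mca\mid \textstyle\min_Bh<-1,\ \max_Bh>1,\text{ and $B$ has exactly one $h$-crossing}\}.\]
For $B\in\mcu_h$, denote this crossing by $\Gamma_h(B)$. No singleton belongs to $\mcu_h$. Neither does a bent arc, since both halves of the nearby arcs in Remark \ref{bentremark} would contain an $h$-crossing.

For $x\in B\in\mcu_h$, choose $c\in\Gamma_h(B)$ and set
\[G_h(B,x)=\max\big(\{1\}\cup\{|h(y)|\mid y\in[c,x]\}\big).\]
This number does not depend on $c$ and is continuous in $x\in B$. Let $\psi_h:\mca\to\ui$ be continuous and positive exactly on $\mcu_h$. Put $g_h(B,x)=\psi_h(B)G_h(B,x)$ if $B\in\mcu_h$, and $g_h(B,x)=0$ otherwise. For every $B\in\mca$, we obtain an embedding
\[j_B:B\to Y=X\times\prod_{h\in\mch}[0,\|h\|],\qquad j_B(x)=\big(x,(g_h(B,x))_{h\in\mch}\big),\]
into a fixed compact metrizable space $Y$.

\begin{lemma}\label{strandlemma}
Suppose $B_n\to A$ in $\mca$.
\begin{enumerate}
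\item For every $x\in S(A)$, there are $x_n\in S(B_n)$ with $j_{B_n}(x_n)\to j_A(x)$.
\item If $y_n,y_n'\in B_n$ and $y,y'\in S(A)$ satisfy $j_{B_n}(y_n)\to j_A(y)$ and $j_{B_n}(y_n')\to j_A(y')$, then $[y_n,y_n']\to[y,y']$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A\notin\mcu_h$, then $\psi_h(B_n)\to0$, so $g_h(B_n,\cdot)\to0$ uniformly. In particular, both statements are clear when $A$ is a singleton. Let $A=[a,b]$, $a\neq b$, choose $a_n,b_n\in B_n$ converging to $a,b$, and put $L_n=[a_n,b_n]$. Then $L_n\to A$, so Lemma \ref{orderlemma} applies to the arcs $L_n$.

(1) We may treat the bent and the unbent terms of $\{B_n\}$ separately. If every $B_n$ is bent, Lemma \ref{halveslemma}(2) shows that $A$ is bent and $S(B_n)\to S(A)$. All coordinates $g_h$ vanish on bent arcs, so (1) holds.

If no $B_n$ is bent, choose $x_n\in L_n\subseteq S(B_n)$ converging to $x$. It suffices to prove $G_h(B_n,x_n)\to G_h(A,x)$ when $A\in\mcu_h$. For large $n$, we have $B_n\in\mcu_h$ and $L_n$ contains an $h$-crossing, so $\Gamma_h(B_n)\subseteq L_n$. The limit of any convergent subsequence of $\{\Gamma_h(B_n)\}$ is a subarc of $A$ on which $h$ takes both values $\pm1$, so it contains $\Gamma_h(A)$. Given $c\in\Gamma_h(A)$, we may thus choose $c_n\in\Gamma_h(B_n)$ converging to $c$. By Lemma \ref{orderlemma}(2), $[c_n,x_n]\to[c,x]$, and the convergence of $G_h$ follows.

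(2) We claim that $\rho(y_n,L_n)\to0$. Suppose first that $y$ is an endpoint, say $y=b$. Since $b\in S(A)$, the arc $A$ is not bent at $a$. Hence $a_n\in[y_n,b_n]$ for only finitely many $n$. As $B_n$ is an arc, for all other $n$ we have $y_n\in L_n$ or $b_n\in[a_n,y_n]$. Along the indices of the second kind, Lemma \ref{orderlemma}(2) applied to $[a_n,y_n]\to A$ gives $[b_n,y_n]\to\{b\}$. The claim holds in this case.

Now suppose $y\in(a,b)$. Then $A$ is not bent. Take $\mcv,U,V$ as in Lemma \ref{halveslemma}(3), with $U$ and $V$ open and so small that $U\cap V=\emptyset$, $U\cap[y,b]=\emptyset$, and $V\cap[a,y]=\emptyset$. The conditions
\[h>-1\text{ on }X\backslash U,\qquad h<1\text{ on }X\backslash V,\qquad h(a)<-2,\qquad h(b)>2\]
define a non-empty open set of continuous functions, so some $h\in\mch$ satisfies them. Every $h$-crossing runs from $U$ to $V$. Hence $A\in\mcu_h$ and $y\in\Gamma_h(A)$, so that $G_h(A,y)=1$. Since $\psi_h(A)>0$, our hypothesis gives $G_h(B_n,y_n)\to1$. For large $n$, an arc from a point of $\Gamma_h(B_n)\subseteq L_n$ to $y_n$ therefore misses $a_n$ and $b_n$, where $|h|>2$. As $B_n$ is an arc, this forces $y_n\in L_n$. The claim is proved.

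Let $x_n=r_{L_n}(y_n)$ and $x_n'=r_{L_n}(y_n')$. By the claim and its counterpart for $y_n'$, the arcs $[y_n,x_n]$ and $[x_n',y_n']$ converge to $\{y\}$ and $\{y'\}$. By Lemma \ref{orderlemma}(2), $[x_n,x_n']\to[y,y']$. The union of these three arcs contains $[y_n,y_n']$, so $\Ls[y_n,y_n']\subseteq[y,y']$.
\end{proof}

\subsection{Medians of measures}

The use of continuously varying measures of full support to control one-dimensional fibers is due to Repov\v{s}, Semenov, and \v{S}\v{c}epin \cite{RSS}. We need the following form of Michael's theorem \cite[Lemma 5.2]{Michael}: a lower semicontinuous map from a metric space to the non-empty closed convex subsets of a separable Banach space has countably many continuous selections whose values at each point are dense in the corresponding set.

Let $P(Y)$ be the space of Borel probability measures on $Y$ with the weak topology. For $\mcb\subseteq\mca$, call a family $\{\nu_B\}_{B\in\mcb}$ in $P(Y)$ \textit{full} if $B\mapsto\nu_B$ is continuous and the support of each $\nu_B$ is exactly $j_B(S(B))$.

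\begin{lemma}\label{measurelemma}
There is a full family $\{\nu_B\}_{B\in\mca}$.
\end{lemma}

\begin{proof}
Let $P_B\subseteq P(Y)$ be the compact convex set of measures concentrated on $j_B(S(B))$. Finitely supported measures are dense in $P_B$, so Lemma \ref{strandlemma}(1) shows that $B\mapsto P_B$ is lower semicontinuous. Since $P(Y)$ embeds affinely in $\ell^2$, Michael's theorem gives continuous selections $B\mapsto\nu_B^i$, $i\geq1$, such that $\{\nu_B^i\mid i\geq1\}$ is dense in $P_B$. Any open set that meets $j_B(S(B))$ has positive measure for some $\nu_B^i$. Thus the measures $\nu_B=\sum_i2^{-i}\nu_B^i$ form a full family.
\end{proof}

Using $j_B$, we regard a member $\nu_B$ of a full family as a measure on $S(B)$. Its \textit{median} $\med(\nu_B)$ is the point $m\in S(B)$ such that each component of $S(B)\backslash\{m\}$ has measure at most $1/2$. Such a point exists, as it does for any probability measure on an interval. It is unique because the open arc between two medians would have measure $0$. We will use the following immediate property.
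\begin{itemize}
\item[(M)] If a closed set $F\subseteq S(B)$ has measure greater than $1/2$, then $\med(\nu_B)\in[y,y']$ for some $y,y'\in F$.
\end{itemize}

\begin{lemma}\label{medianlemma}
If $\{\nu_B\}_{B\in\mcb}$ is full, then $B\mapsto\med(\nu_B)$ is continuous on $\mcb$.
\end{lemma}

\begin{proof}
Suppose $B_n\to A$ in $\mcb$ and $\med(\nu_{B_n})\to z$. Let $m=\med(\nu_A)$. By compactness of $X$, it is enough to show that $z=m$.

Let $I$ be any subcontinuum of $S(A)$ of measure greater than $1/2$. By weak convergence, every neighborhood of $j_A(I)$ has $\nu_{B_n}$-measure greater than $1/2$ for large $n$. Fix a metric on $Y$. There are then numbers $\epsilon_n\to0$ such that the closed $\epsilon_n$-neighborhood $W_n$ of $j_A(I)$ satisfies $\nu_{B_n}(W_n)>1/2$. By (M), we have $\med(\nu_{B_n})\in[y_n,y_n']$ for some points $y_n,y_n'\in S(B_n)$ whose images under $j_{B_n}$ lie in $W_n$. Along a subsequence, these images converge to $j_A(y)$ and $j_A(y')$ with $y,y'\in I$. Lemma \ref{strandlemma}(2) gives $z\in[y,y']\subseteq I$.

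Taking $I=S(A)$ shows that $z\in S(A)$. If $z\neq m$, divide $S(A)$ at a point $c\in(m,z)$ into two arcs, and let $I$ be the one containing $m$. Its measure is at least $1/2$ plus the measure of $(m,c)$, which is positive. Then $z\in I$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{mainthm}, \ref{selthm}, and \ref{fanthm}}\label{finalsection}

We begin with the construction of contractions, from which Theorem \ref{mainthm} follows quickly.

\begin{theorem}\label{contractionthm}
Every pointwise smooth dendroid is contractible.
\end{theorem}

\begin{proof}
We apply Lemma \ref{iterationlemma} with $Z=X$ and
\[\theta(x,q)=\rho(e(x),[x,q]),\qquad\delta(x,q,p)=\rho(p,[x,q]).\]
The center of $x,e(x),p$ is both $r_{[x,p]}(e(x))$ and $r_{K(x)}(p)$, so $\theta(x,p)=\rho(e(x),r_{K(x)}(p))$. Hypotheses (1) and (2) thus follow from Lemma \ref{treelemma}. Hypothesis (3) holds with $p=e(x)$ by parts (1) and (2) of Lemma \ref{arccorrection}. We obtain continuous maps $q_k:X\to(X,\rho)$, where $q_0$ has a constant value $o$, such that
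\[\rho(e(x),[x,q_k(x)])<2^{-k}\qquad\text{and}\qquad\rho(q_{k+1}(x),[x,q_k(x)])<2^{-k}.\]

For $x\in X$ and $k\geq0$, define a path from $x$ to $o$ by
\[\gamma_x^k=\sigma(x,q_k(x))\cdot\sigma(q_k(x),q_{k-1}(x))\cdot\;\cdots\;\cdot\sigma(q_1(x),q_0(x)).\]
Replacing the first two factors of $\gamma_x^{k+1}$ by the single factor $\sigma(x,q_k(x))$ gives $\gamma_x^k$. By Lemma \ref{frechetlemma}(1), $d_F(\gamma_x^{k+1},\gamma_x^k)<2^{-k}$. For fixed $x$, we may therefore reparameterize these paths, one after another, so that the $k$-th and $(k+1)$-st are at uniform distance less than $2^{-k}$. Their uniform limit is a path $\gamma_x$ from $x$ to $o$ satisfying $d_F(\gamma_x,\gamma_x^k)\leq2^{1-k}$ for all $k$.

Let $x_n\to x$ and fix $k$. By Lemma \ref{frechetlemma}(2) and the $\rho$-continuity of $q_0,\dots,q_k$, every factor of $\gamma_{x_n}^k$ other than the first converges in $d_F$ to the corresponding factor of $\gamma_x^k$. For the same reason, the distance from the first factor $\sigma(x_n,q_k(x_n))$ to $\sigma(x_n,q_k(x))$ tends to $0$. Lemma \ref{arccorrection}(3), with $q=q_k(x)$, now gives
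\[\limsup_nd_F(\gamma_{x_n}^k,\gamma_x^k)\leq2\rho(e(x),[x,q_k(x)])<2^{1-k}.\]
Hence $\limsup_nd_F(\gamma_{x_n},\gamma_x)\leq3\cdot2^{1-k}$. Since $k$ was arbitrary, $d_F(\gamma_{x_n},\gamma_x)\to0$. By Lemma \ref{morselemma}, the formula $H(x,t)=\gamma_x^{\ast}(t)$ defines a continuous map $H:X\times\ui\to X$ with $H(x,0)=x$ and $H(x,1)=o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The equivalence of (2) and (3) is part of Proposition \ref{initialprop}. By the same proposition, every subcontinuum of a pointwise smooth dendroid is pointwise smooth, so Theorem \ref{contractionthm} gives (2) $\Rightarrow$ (1). Conversely, contractible continua are arcwise connected and unicoherent, so a continuum satisfying (1) is a dendroid. Czuba's theorem \cite{Czuba} that every hereditarily contractible dendroid is pointwise smooth then gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{selthm}]
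By Theorem \ref{mainthm}, the continuum $X$ is a pointwise smooth dendroid. We apply Lemma \ref{iterationlemma} with $Z=C(X)$ and
\[\theta(A,q)=\omega(A,q),\qquad\delta(A,q,p)=\rho(r_A(q),r_A(p)).\]
Hypotheses (1) and (2) follow from Lemmas \ref{treelemma} and \ref{omegalemma}(2), and hypothesis (3) is Lemma \ref{pointcorrection}. Let $q_k$ be the resulting maps and put $s_k(A)=r_A(q_k(A))\in A$. Since $d(s_k(A),s_{k+1}(A))<2^{-k}$, these points converge to a point $s(A)\in A$ with $d(s(A),s_k(A))\leq2^{1-k}$.

Let $A_n\to A$, fix $k$, and write $q=q_k(A)$. By Lemma \ref{treelemma}(1),
\[d(s_k(A_n),r_{A_n}(q))\leq\rho(q_k(A_n),q)\to0.\]
Every cluster point of $\{s_k(A_n)\}$ thus belongs to $D(A,q)$, and so lies within $\omega(A,q)<2^{-k}$ of $s_k(A)$. It follows that $\limsup_nd(s(A_n),s(A))\leq5\cdot2^{-k}$ for every $k$. Hence $s$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fanthm}]
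Necessity in both statements is an argument of Ma\'ckowiak \cite{Mack78}, which we recall. Let $s$ be a continuous selection on $\mca(X)$, let $[a,b]$ be bent at $b$, and take $u_n,z_n,w_n$ as in Remark \ref{bentremark}. Enlarging $[u_n,z_n]$ to $[u_n,w_n]$ and then shrinking it to $[z_n,w_n]$ describes a path in $\mca(X)$. Its image under $s$ is a connected subset of $[u_n,w_n]$ that meets both halves. Hence $s(B_n)=z_n$ for some $B_n$ on this path. Since $B_n\to[a,b]$, we get $s([a,b])=b$. Thus no arc can be bent at both endpoints.

Now suppose $X$ is not of type N, and let $\{\nu_B\}$ be a full family on $\mca(X)$, as in Lemma \ref{measurelemma}. By Lemma \ref{medianlemma}, $B\mapsto\med(\nu_B)$ is a continuous selection on $\mca(X)$. This proves (1).

For (2), suppose also that $X$ is a fan that is locally connected at its vertex $v$. Then $K(v)=\{v\}$. The set $\mcb=\{B\in C(X)\mid v\notin B\}$ is open in $C(X)$ and contained in $\mca(X)$. We will reweight the measures so that their medians approach $v$ as $B$ does. By Lemma \ref{klemma}(2), the non-decreasing function
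\[\eta(t)=\sup\{d(v,z)\mid z\in K(c)\text{ for some $c$ with }d(v,c)\leq t\}\]
tends to $0$ as $t\to0$. The function $\phi(t)=t+\frac{1}{t}\int_t^{2t}\eta(u)\,du$ is continuous on $(0,\infty)$, satisfies $\phi>\eta$, and also tends to $0$ as $t\to0$. For $B\in\mcb$ and $x\in X$, put
\[f_B(x)=\max\{0,\ \phi(d(v,B))-d(v,x)\},\]
and regard $f_B$ as a function on $Y$ through the first coordinate.

Let $c$ be a point of $B$ nearest to $v$. The set $S(B)$ meets $K(c)$: if $B$ is not bent, then $c\in S(B)$, and if $B$ is bent at $b$, then $b\in K(c)$ by Remark \ref{bentremark} and Lemma \ref{klemma}(3). Hence $f_B$ is positive at some point of the support of $\nu_B$, and $\int f_B\,d\nu_B>0$. Define
\[\nu_B'=\left(\frac13+\frac23\cdot\frac{f_B}{\int f_B\,d\nu_B}\right)\nu_B.\]
Since $B\mapsto f_B$ is continuous in the uniform norm, $\{\nu_B'\}_{B\in\mcb}$ is a full family. Set $s(B)=\med(\nu_B')$ for $B\in\mcb$, and set $s(A)=v$ whenever $v\in A$. By Lemma \ref{medianlemma}, $s$ is continuous at every point of the open set $\mcb$.

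It remains to consider a sequence $B_n\in\mcb$ converging to a continuum $A$ that contains $v$. The measure $\nu_{B_n}'$ gives mass at least $2/3$ to the points of $S(B_n)$ within distance $\phi(d(v,B_n))$ of $v$, and this distance tends to $0$. By (M), $s(B_n)\in[y_n,y_n']$ for some points $y_n,y_n'\to v$. Every cluster point of $\{s(B_n)\}$ therefore lies in $K(v)=\{v\}$. Thus $s(B_n)\to v=s(A)$, and $s$ is a continuous selection on $C(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Char77} J.J.~Charatonik, \emph{Problems and remarks on contractibility of curves}, in: General Topology and its Relations to Modern Analysis and Algebra IV, Part B, Society of Czechoslovak Mathematicians and Physicists, Prague, 1977, 72--76.

\bibitem{Char91} J.J.~Charatonik, \emph{Contractibility of curves}, Le Matematiche {\bf 46} (1991) 559--592.

\bibitem{Char03} J.J.~Charatonik, \emph{Selected problems in continuum theory}, Topology Proc. {\bf 27} (2003), no. 1, 51--78.

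\bibitem{CCM} J.J.~Charatonik, W.J.~Charatonik, S.~Miklos, \emph{Confluent mappings of fans}, Dissertationes Math. {\bf 301} (1990).

\bibitem{CE} J.J.~Charatonik, C.~Eberhart, \emph{On smooth dendroids}, Fund. Math. {\bf 67} (1970) 297--322.

\bibitem{CG} J.J.~Charatonik, Z.~Grabowski, \emph{Homotopically fixed arcs and the contractibility of dendroids}, Fund. Math. {\bf 100} (1978) 229--237.

\bibitem{Czuba} S.T.~Czuba, \emph{On pointwise smooth dendroids}, Fund. Math. {\bf 114} (1981) 197--207.

\bibitem{Jones} F.B.~Jones, \emph{Concerning non-aposyndetic continua}, Amer. J. Math. {\bf 70} (1948) 403--413.

\bibitem{Lee88} T.J.~Lee, \emph{Every contractible fan has the bend intersection property}, Bull. Polish Acad. Sci. Math. {\bf 36} (1988) 413--417.

\bibitem{Lee91} T.J.~Lee, \emph{Bend intersection property and dendroids of type N}, Period. Math. Hungar. {\bf 23} (1991) 121--127.

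\bibitem{Mack78} T.~Ma\'ckowiak, \emph{Continuous selections for $C(X)$}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. {\bf 26} (1978) 547--551.

\bibitem{Mack85} T.~Ma\'ckowiak, \emph{Contractible and nonselectible dendroids}, Bull. Polish Acad. Sci. Math. {\bf 33} (1985) 321--324.

\bibitem{MM} V.~Mart\'inez-de-la-Vega, J.M.~Mart\'inez-Montejano, \emph{Open problems on dendroids}, in: Open Problems in Topology II, Elsevier, Amsterdam, 2007, 319--334.

\bibitem{Michael} E.~Michael, \emph{Continuous selections. I}, Ann. of Math. (2) {\bf 63} (1956) 361--382.

\bibitem{Morse} M.~Morse, \emph{A special parameterization of curves}, Bull. Amer. Math. Soc. {\bf 42} (1936) 915--922.

\bibitem{Nadler} S.B.~Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{NadlerWard} S.B.~Nadler, Jr., L.E.~Ward, Jr., \emph{Concerning continuous selections}, Proc. Amer. Math. Soc. {\bf 25} (1970) 369--374.

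\bibitem{OverN} L.G.~Oversteegen, \emph{Non-contractibility of continua}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. {\bf 26} (1978) 837--840.

\bibitem{OverFans} L.G.~Oversteegen, \emph{Internal characterizations of contractibility for fans}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. {\bf 27} (1979) 391--395.

\bibitem{OverLC} L.G.~Oversteegen, \emph{Every contractible fan is locally connected at its vertex}, Trans. Amer. Math. Soc. {\bf 260} (1980) 379--402.

\bibitem{RSS} D.~Repov\v{s}, P.V.~Semenov, E.V.~\v{S}\v{c}epin, \emph{On exact Milyutin mappings}, Topology Appl. {\bf 81} (1997) 197--205.

\bibitem{Ward} L.E.~Ward, Jr., \emph{Rigid selections and smooth dendroids}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. {\bf 19} (1971) 1041--1044.

\end{thebibliography}
\end{document}
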